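\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hard-sphere droplets: condensation and induced surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a mixture of non-overlapping balls of unbounded size in dimension
$d\geq 2$, that is, Fisher's droplet model with the excluded volume treated
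exactly. We prove that at low temperature the free energy is strictly convex
below a saturation density and affine above it, which answers a question of
Jansen. We also show that a condensation transition exists at every
temperature, determine the droplet sizes in the dilute canonical ensemble,
and give conditions under which the excess volume forms a single drop.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This article answers a question raised by Jansen in
\cite[Section~1]{J20}. It concerns a mixture of hard spheres in $\R^3$ in
which a sphere of volume $k\in\N$ represents a droplet of $k$ particles and
has energy $E_k=ke_\infty+o(k)$. If droplets may overlap, this is the
classical droplet model \cite{F67,S63}. Its free energy is strictly convex up
to the density $\sum_k k\exp(-\beta[E_k-ke_\infty])$ and affine beyond it.
The question is whether, at low temperature, this first-order transition
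survives when overlaps are forbidden.

Theorem~\ref{thm:droplet} says that it does, in every dimension $d\geq2$, and
that the saturation density is asymptotic to that of the ideal mixture. The
transition follows from Theorem~\ref{thm:first-order}, which applies to
general size distributions under a diluteness condition. Without diluteness,
the pressure still has a singularity (Theorem~\ref{thm:transition}). In the
dilute canonical ensemble, the volume in excess of saturation escapes to ever
larger spheres (Theorem~\ref{thm:canonical}). For $d\geq3$ and energies with
a regular surface term, it forms a single macroscopic sphere whenever such a
sphere fits into the system (Theorem~\ref{thm:drop}).

The difficulty is that at the transition the activity of a sphere
\emph{grows} exponentially with its volume. The probability of finding a hole
for the sphere cancels this growth exactly at volume order, so the outcome
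depends on the next term. We show that small spheres produce a strictly
positive surface term, uniformly up to the transition. Such induced surface
tensions appear in approximate equations of state \cite{ZBTCF,BC,SIBM}. Because
of this term, the transition can be of first order even when the ideal mixture
has infinite saturation density.

First-order transitions for droplets with excluded volume have been
established in two solvable settings: on the line \cite{F67,FF70,J15} and for
a hierarchical mixture of cubes \cite{J20}. For spheres, multi-species virial
expansions require exponentially decaying densities \cite{JTTU}, see the
discussion in \cite{J20}, and the expansion with renormalised activities in
\cite{JT} treats two sizes. First-order transitions for continuum models with
saturated interactions are proved in \cite{DRC} by contour methods.

We use no expansion. The main tool is an effective activity whose integral
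is the pressure and which bounds the partition function of every subsystem
from below (Lemma~\ref{lem:effective}). It takes the place of the explicit
effective activities of \cite[Theorem~3.1]{J20}. Its construction is a version
of the chain rule argument behind Shearer's inequality \cite{CGFS} and of
variational formulas for Poisson functionals \cite{BDM}. The resulting bound
on hole probabilities is closed self-consistently, in the spirit of the
stability of contours in \cite{Z84}. Fluctuations are then controlled by the
disagreement percolation of van den Berg and Steif \cite{BS}.

Section~\ref{sec:results} defines the model and states the results on the
phase transition (Subsection~\ref{subsec:transition}) and on the canonical
ensemble (Subsection~\ref{subsec:canonical}). Section~\ref{sec:proofs}
contains the proofs.

\section{Main results}\label{sec:results}

\subsection{Existence and order of the phase transition}
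\label{subsec:transition}

Let $d\geq2$. We write $B(x,r)$ for an open ball, $v(r)=\kappa r^d$ for its
volume and $s(r)=d\kappa r^{d-1}$ for its surface area. The model is specified
by a measure $\zeta$ on $(0,\infty)$ such that
\begin{equation}\label{eq:standing}
\begin{aligned}
	&\int \e^{-Ar^{d-1}}\zeta(\dd r)<\infty &&\text{for some }A\geq0,\\
	&\int \e^{tv(r)}\zeta(\dd r)=\infty &&\text{for all }t>0 .
\end{aligned}
\end{equation}
Both conditions are assumed throughout. At chemical potential $\mu\in\R$,
the balls $B=B(x,r)$ have the activity measure
\[
	z(\dd B)=\dd x\,z(\dd r),\qquad z(\dd r)=\e^{\mu v(r)}\zeta(\dd r).
\]
The \emph{partition function} of a measurable set $\A$ of balls is
\[
	\Xi(\A):=\sum_{n\geq0}\frac1{n!}\int_{\A^n}
	\ind_{\{B_1,\dots,B_n\text{ pairwise disjoint}\}}\,
	z(\dd B_1)\cdots z(\dd B_n).
\]
The \emph{pressure} and the \emph{free energy} at packing fraction
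$\sigma\in(0,1)$ are
\[
	p(\mu):=\lim_{L\to\infty}\frac{\log\Xi(\{B\mid B\subset(0,L)^d\})}{L^d},
	\qquad f(\sigma):=\sup_{\mu\in\R}\bigl(\mu\sigma-p(\mu)\bigr).
\]
The limit exists and equals the supremum over $L$, because partition functions
are supermultiplicative over disjoint regions. In particular, $p$ is convex
and strictly positive.

The \emph{droplet model} at inverse temperature $\beta>0$, with real energies
$E_k=ke_\infty+o(k)$, is the case
\[
	\zeta=\sum_{k\in\N}\zeta_k\,\delta_{r_k},\qquad v(r_k)=k,\qquad
	\zeta_k=\exp\bigl(-\beta[E_k-ke_\infty]\bigr).
\]
Here the bulk energy has been absorbed into $\mu$, so the free energy in
physical units is $e_\infty\sigma+f(\sigma)/\beta$.

\begin{theorem}\label{thm:droplet}
In the droplet model, suppose that the ideal saturation density
$\sigma^{\mathrm{id}}(\beta):=\sum_k k\zeta_k$ tends to zero as
$\beta\to\infty$. Then, for all sufficiently large $\beta$, there is
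$\sigma_c(\beta)\in(0,1)$ such that $f$ is strictly convex on $(0,\sigma_c]$
and affine on $[\sigma_c,1)$. Moreover,
\[
	\lim_{\beta\to\infty}\sigma_c(\beta)/\sigma^{\mathrm{id}}(\beta)=1.
\]
\end{theorem}

\noindent The energies are not required to contain a surface term. We deduce
the theorem from two statements about general $\zeta$. The first involves no
small parameter.

\begin{theorem}\label{thm:transition}
The pressure is finite, and there is $\mu_c\in(0,\infty)$ such that
$p(\mu)>\mu$ for $\mu<\mu_c$ and $p(\mu)=\mu$ for $\mu\geq\mu_c$. In
particular, $p$ is not analytic at $\mu_c$.
\end{theorem}

\noindent Thus the droplet model has a phase transition at every temperature
as soon as $E_k-ke_\infty\geq-Ck^{(d-1)/d}$ for some $C$. In dimension one, by
contrast, a transition requires $\sum_k\zeta_k<\infty$ \cite{J15}.

Put $m_j:=\int r^j\zeta(\dd r)$. We call $\zeta$ \emph{dilute} if $m_0$ and
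$m_1$ are finite and
\begin{equation}\label{eq:dilute}
	m_0\int r^2\min\bigl(1,m_1r^{d-1}\bigr)\,\zeta(\dd r)\leq\eps\,m_1^2 ,
\end{equation}
where $\eps=\eps(d)>0$ is a small constant fixed in
Subsection~\ref{subsec:proof-first-order}. The condition does not depend on the
unit of length. It holds in particular if $m_0m_{d+1}\leq\eps m_1<\infty$.

\begin{theorem}\label{thm:first-order}
If $\zeta$ is dilute, then $p$ is continuously differentiable on
$(-\infty,\mu_c)$, and at $\mu_c$ its derivative jumps from
$\sigma_c:=p'(\mu_c-)\in(0,\frac12]$ to $1$. The free energy is strictly convex
on $(0,\sigma_c]$, and $f(\sigma)=-\mu_c(1-\sigma)$ on $[\sigma_c,1)$.
\end{theorem}

\begin{example}
Let $Q$ be a probability measure with finite second moment that satisfies
\eqref{eq:standing}. By dominated convergence, $\lambda Q$ is dilute for small
$\lambda>0$. For $d=3$ this covers $\zeta_k=\lambda k^{-\alpha}$ with
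$\frac53<\alpha\leq2$. For these weights $\sum_k k\zeta_k=\infty$, so the ideal
mixture never saturates, whereas the hard spheres have a first-order
transition.
\end{example}

\begin{remark}
The weights $\zeta(\dd r)=s(r)\,\dd r$ give the grand-canonical version of the
volume-exchange model of \cite{ZBTCF,BC}. Theorem~\ref{thm:transition} applies
to them, but they are not dilute and we do not determine the order of that
transition. We also do not address whether the free energy has a convergent
expansion in the droplet densities, a further hope expressed in \cite{J20}.
\end{remark}

\subsection{Size distribution and macroscopic drop}\label{subsec:canonical}

Now consider the droplet model with dilute $\zeta$ on the torus
$\mathbb T_L=(\R/L\Z)^d$, where we admit all balls of radius less than $L/2$.
Let $N_k$ be the number of balls of volume $k$ and $V=\sum_k kN_k$ the total
volume. The canonical partition function $Z_L(N)$ is the contribution of the
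event $\{V=N\}$ to the partition function at $\mu=0$. Normalising gives the
\emph{canonical ensemble}. We take limits $L\to\infty$ with $N\in\N$ and
$N/L^d\to\sigma\in(0,1)$. Let $\mu_\sigma\leq\mu_c$ be the smallest maximiser
in the definition of $f(\sigma)$, and put
\[
	u:=\max(0,\sigma-\sigma_c)/(1-\sigma_c).
\]

\begin{theorem}\label{thm:canonical}
We have $-L^{-d}\log Z_L(N)\to f(\sigma)$. There are continuous functions
$\rho_k$ on $(-\infty,\mu_c]$ with
\[
	0\leq\rho_k(\mu)\leq2\zeta_k\,\e^{-m_1s(r_k)/8},\qquad
	\sum_k k\rho_k(\mu)=p'(\mu-),
\]
such that $N_k/L^d\to(1-u)\rho_k(\mu_\sigma)$ in canonical probability for
every $k$.
\end{theorem}

\noindent Droplets of bounded size therefore account for the packing fraction
$\sigma-u$. Above saturation they form a saturated vapour in a fraction $1-u$
of the torus. The last theorem locates the remaining volume.

\begin{theorem}\label{thm:drop}
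Suppose in addition that $d\geq3$, that $\sigma>\sigma_c$ and that
$-\log\zeta_k/s(r_k)\to\gamma_0\in[0,\infty)$ as $k\to\infty$. Then the
following holds in the canonical ensemble.
\begin{itemize}
\item[(a)] For every $\eta>0$ there is $\delta>0$ such that, with probability
tending to one, the balls of radius at least $\delta L$ have total volume
between $(u-2\eta)L^d$ and $(u+2\eta)L^d$.
\item[(b)] If $u<\kappa2^{-d}$, then the volumes of the largest and the second
largest ball, divided by $L^d$, converge in probability to $u$ and $0$,
respectively.
\end{itemize}
\end{theorem}

\noindent The condition in (b) says that a ball of volume $uL^d$ fits into the
torus. The value $\gamma_0=0$ is allowed. In that case the drop is held
together by the induced surface tension alone.

\section{Proofs}\label{sec:proofs}

\noindent Subsection~\ref{subsec:proof-transition} starts from the geometric
fact that large disjoint balls leave most of each other's surface exposed, and
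deduces Theorem~\ref{thm:transition}. In
Subsection~\ref{subsec:proof-first-order} we construct the effective activity,
bound hole probabilities and prove Theorem~\ref{thm:first-order}. The theorems
on the droplet model follow in Subsection~\ref{subsec:proof-droplet}.

We work on the torus. Let $\mathbb B_L$ be the set of balls in $\mathbb T_L$ of
radius less than $L/2$, let $p_L:=L^{-d}\log\Xi(\mathbb B_L)$, and let $\P$ be
the Gibbs measure, that is, the Poisson process on $\mathbb B_L$ with intensity
$z$ conditioned on non-overlap. A configuration $\omega$ lifts to a periodic
family of disjoint balls in $\R^d$. Its total volume is $V$, so
$p_L'=L^{-d}\E V$. A subset of $\mathbb T_L$ is \emph{void} if no ball of
$\omega$ meets it. The definition of $\P$ gives the Georgii--Nguyen--Zessin
equation \cite{NZ}: for $F\geq0$,
\begin{equation}\label{eq:gnz}
	\E\sum_{\mathbf B}F(\mathbf B,\omega\setminus\mathbf B)
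	=\int\E\bigl[\ind_{\{B_1,\dots,B_n\text{ disjoint and void}\}}
	F(\mathbf B,\omega)\bigr]\,z^{\otimes n}(\dd\mathbf B),
\end{equation}
where the sum is over tuples $\mathbf B=(B_1,\dots,B_n)$ of distinct balls of
$\omega$. Up to and including Proposition~\ref{prop:hole}, the constants $c,C$
depend on $d$ only.

\subsection{Proof of Theorem~\ref{thm:transition}}
\label{subsec:proof-transition}

\begin{lemma}\label{lem:geometry}
Let $B(0,R),B_1,B_2,\dots$ be pairwise disjoint balls in $\R^d$ with radii at
least $b$, and let $0<t\leq b$. The unit vectors $e$ with
$\dist(Re,\bigcup_jB_j)\leq t$ make up a fraction at most $C_0\sqrt{t/b}$ of the
unit sphere, where $C_0=C_0(d)$.
\end{lemma}

\begin{proof}
Write $B_j=B(D_je_j,R_j)$ with $|e_j|=1$, and put $\ell_j=\min(R,R_j)$. Only
indices with $R+R_j\leq D_j\leq R+R_j+t$ matter. If $\dist(Re,B_j)\leq t$, then
\[
	(D_j-R)^2+RD_j|e-e_j|^2\leq(R_j+t)^2,
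\]
whence $R^2|e-e_j|^2\leq3tRR_j/D_j\leq3t\ell_j$. So $B_j$ accounts for a
fraction at most $C(t\ell_j)^{(d-1)/2}R^{1-d}$. Moreover, $B_j$ contains a ball
of radius $\ell_j$ inside the shell $\{R\leq|x|\leq R+3\ell_j\}$. Comparing
volumes shows that at most $C(R/\ell)^{d-1}$ indices have
$\ell_j\in[\ell,2\ell)$. Together they account for a fraction at most
$C(t/\ell)^{(d-1)/2}$. Sum over $\ell=2^nb$, $n\geq0$, and use $d\geq2$.
\end{proof}

\begin{lemma}\label{lem:large-mu}
If $\mu$ is sufficiently large, then $\Xi(\mathbb B_L)\leq2\e^{\mu L^d}$ for
all $L$.
\end{lemma}

\begin{proof}
Put $b=\mu^{-1/d}\leq1$. Suppose that the balls of radius greater than $b$ have
radii $R_1,\dots,R_n$, and let $U=L^d-\sum_iv(R_i)$. The other balls have their
centres in a set of volume $U$. For large $\mu$ they contribute a factor at
most $\exp(U\e^\kappa\zeta((0,1]))\leq\e^{\mu U/3}$.

Apply Lemma~\ref{lem:geometry} to the lifts of the $n$ large balls, with $t$ a
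small multiple of $b$. On at least half of the surface of each ball, the outer
normal segment of length $t/2$ is closer to this ball than to any other.
These segments sweep out disjoint sets outside the large balls, so
\[
	U\geq cb\sum_iR_i^{d-1}.
\]
Now integrate over the centres, placing the balls in order of decreasing
radius. The centre of ball $i$ lies outside the balls placed before it, hence
in a set of volume at most
\[
	U+\sum_{j:\,R_j\leq R_i}v(R_j)\leq U(1+CR_i/b).
\]
The large balls have weight $\e^{\mu L^d-\mu U}$, and
$U^n/n!\leq(3/\mu)^n\e^{\mu U/3}$. Therefore
\[
	\e^{-\mu L^d}\,\Xi(\mathbb B_L)\leq\sum_{n\geq0}
	\Bigl(\frac3\mu\int(1+Cr/b)\,\e^{-c\mu br^{d-1}/3}\zeta(\dd r)\Bigr)^n .
\]
As $\mu\to\infty$ we have $\mu b\to\infty$, so the bracket tends to zero by
\eqref{eq:standing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
The partition function of the cube $(0,L)^d$ is at most $\Xi(\mathbb B_L)$.
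Hence $p(\mu)\leq\mu$ for large $\mu$, and $p$ is finite by monotonicity.

Next we show $p(\mu)\geq\mu$, for which we may assume $\mu>0$. By
\eqref{eq:standing}, there are integers $R\to\infty$ with
$\zeta((R-1,R])\geq\e^{-o(R^d)}$. In a cube of side $2R+2$, place a ball with
radius in $(R-1,R]$ and centre within distance $1$ of the midpoint. Fill the
complement of the inscribed ball with disjoint cubes of side $\ell$. Letting
$R\to\infty$ and then $\ell\to\infty$ gives $p\geq\alpha\mu+(1-\alpha)p$ with
$\alpha=\kappa2^{-d}$, as required.

Finally, $p(\mu)-\mu$ is continuous and positive at $\mu=0$. It is
non-increasing because the packing fraction is at most $1$. Let $\mu_c$ be its
smallest zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:first-order}}
\label{subsec:proof-first-order}

For later use, we allow in this subsection the slightly more general activity
\[
	z(\dd r)=\e^{\mu v(r)+h(r)}\zeta(\dd r),\qquad |h|\leq1/10.
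\]
All constants are uniform in $h$. Let $q(r)$ be the probability that a given
ball of radius $r$ is void. Put $\psi(x)=x-x\log x$, a concave increasing
function on $[0,1]$ with $\psi(x)\geq x$.

\begin{lemma}[Effective activity]\label{lem:effective}
There is a measure $\widehat z$ on $(0,L/2)$ with total mass $p_L$ such that
\begin{equation}\label{eq:sandwich}
	q(r)\,z(\dd r)\leq\widehat z(\dd r)\leq\psi(q(r))\,z(\dd r)
\end{equation}
and, for every measurable $\A\subset\mathbb B_L$,
\begin{equation}\label{eq:shearer}
	\log\Xi(\A)\geq\iint\ind_\A\bigl(B(x,r)\bigr)\,\dd x\,\widehat z(\dd r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi_t$ denote partition functions for the activity $(1-t)z$. Write
$\A\ominus\xi$ for the set of balls in $\A$ that meet no ball of $\xi$. Sample
$\omega$ from $\P$, give its balls independent uniform times $t_B\in[0,1]$, and
let $\omega_t=\{B\in\omega\mid t_B<t\}$. Put
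\[
	\A_t:=\A\ominus(\omega_t\cap\A),\qquad
	q_t^\A(B):=\ind_{\A_t}(B)\,\frac{\Xi_t(\A_t\ominus\{B\})}{\Xi_t(\A_t)}
	\in[0,1].
\]
The function $t\mapsto\log\Xi_t(\A_t)$ starts at $\log\Xi(\A)$ and ends at $0$.
For $B\in\omega\cap\A$ it jumps by $\log q^\A_{t_B}(B)$ at time $t_B$, and
between jumps its derivative is $-\int q_t^\A\,\dd z$. Thus
\[
	\log\Xi(\A)=\int_0^1\!\!\int_\A q_t^\A(B)\,z(\dd B)\,\dd t
	-\sum_{B\in\omega\cap\A}\log q^\A_{t_B}(B).
\]
Given $\omega_t$, the remaining balls form a Gibbs configuration in
$\mathbb B_L\ominus\omega_t$ with activity $(1-t)z$. Hence
$q_t(B):=q_t^{\mathbb B_L}(B)$ equals $\P(B\text{ void}\mid\omega_t)$. Taking
expectations and using \eqref{eq:gnz}, we obtain
\[
	\log\Xi(\A)=\int_\A\int_0^1
	\E\bigl[q_t^\A(B)-q_t(B)\log q_t^\A(B)\bigr]\,\dd t\,z(\dd B).
\]
Since $y-x\log y\geq\psi(x)$, with equality at $y=x$, the right side is at
least $\int_\A g\,\dd z$ with $g(B)=\int_0^1\E\psi(q_t(B))\,\dd t$. Equality
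holds for $\A=\mathbb B_L$. By translation invariance $g$ depends only on the
radius, and we set $\widehat z(\dd r)=g(r)z(\dd r)$. Finally,
\eqref{eq:sandwich} follows from $\E q_t(B)=q(r)$, $\psi(x)\geq x$ and Jensen's
inequality.
\end{proof}

\noindent From now on $\zeta$ is dilute. For the rest of this subsection we
choose the unit of length so that $m_0=1$, and we write
\[
	m:=m_1,\qquad\tau:=m/8,\qquad w(\dd r):=2\e^{-\tau s(r)}\zeta(\dd r).
\]
Fix $b>0$ and $a\in(0,b/2]$, depending only on $d$, such that
\begin{equation}\label{eq:ab}
	\e^{2v(b)+1/10}\leq\tfrac54,\qquad v(2b)\leq\tfrac1{20},\qquad
	C_0\sqrt{2a/b}\leq\tfrac1{16},
\end{equation}
and let $L>2b$.

We record some consequences of \eqref{eq:dilute}. Radii $r\geq m/2$ contribute
at least $m/2$ to $\int r\,\dd\zeta$, so $\min(1,2^{1-d}m^d)\leq4\eps$. For
small $\eps$ we thus have $ma^{d-1}\leq1$ and $\tau\leq2b/d$. The first
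inequality gives $r\min(1,mr^{d-1})\geq ma^d$ for $r>a$. In addition,
$x=mr^{d-1}$ satisfies $x^j\e^{-\tau s(r)}\leq C\min(1,x)$ for $j=1,2$. Hence
\begin{equation}\label{eq:moments}
	\int_{r>a}r\,\dd\zeta\leq C\eps m,\qquad
	\int r^{d+1}\dd w\leq C\eps m,\qquad\int r^{2d}\dd w\leq C\eps ,
\end{equation}
and $\int v\,\dd w\leq C\sqrt\eps\leq\frac12$ by the Cauchy--Schwarz
inequality. The inequality $\tau\leq2b/d$ gives $\tau s(r)\leq2v(r)$ for
$r\geq b$. With \eqref{eq:ab} it follows that
\begin{equation}\label{eq:small}
	\tfrac45\zeta\leq z\leq\tfrac54\zeta\leq w
	\quad\text{on }(0,b],\text{ for }|\mu|\leq2 .
\end{equation}

Let $\mathcal K$ be the collection of unions, possibly empty, of disjoint balls
in $\mathbb B_L$ with radii greater than $b$. For $K\in\mathcal K$, let
$\P^K=\P(\,\cdot\mid K\text{ void})$. This is the Gibbs measure on the balls
that miss $K$, so it satisfies \eqref{eq:gnz} with $z$ restricted to those
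balls. The function $p_L(\mu)-\mu$ is continuous and non-increasing, and we put
\[
	\mu_L:=\sup\{\mu\mid p_L(\mu)\geq\mu\}\geq0 .
\]

\begin{prop}[Hole probabilities]\label{prop:hole}
If $\eps$ is small enough, then $\mu_L<2$, and
$\int r\,\dd\widehat z\leq Cm$ for all $\mu\leq\mu_L$. If
$-2\leq\mu\leq\mu_L$, $K\in\mathcal K$, and $B\in\mathbb B_L$ is a ball of
radius $R>b$ disjoint from $K$, then
\begin{equation}\label{eq:hole}
	\P^K(B\text{ void})\leq\exp\bigl(-p_L\,v(R)-2\tau s(R)\bigr).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: filling the hole.} We claim that, for all $|\mu|\leq2$,
\begin{equation}\label{eq:fill}
	-\log\P^K(B\text{ void})\geq p_L\,v(R)
	+s(R)\Bigl(\frac34\int_{r\leq a}r\,\dd\widehat z
	-\int_{r>a}r\,\dd\widehat z\Bigr).
\end{equation}
Let $\A(\omega)$ be the set of balls that meet $B$ but meet neither $K$ nor a
ball of $\omega$. Splitting configurations into the balls that meet $B$ and
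those that do not gives $1/\P^K(B\text{ void})=\E^{K\cup B}\,\Xi(\A(\omega))$.
By Jensen's inequality and \eqref{eq:shearer}, the left side of
\eqref{eq:fill} is at least $\int W\,\dd\widehat z$, where
\[
	W(r):=\E^{K\cup B}\bigl|\{x\mid B(x,r)\in\A(\omega)\}\bigr| .
\]
Every ball contained in $B$ belongs to $\A(\omega)$. Hence, by convexity,
\[
	W(r)\geq\kappa\max(0,R-r)^d\geq v(R)-rs(R).
\]

For $r\leq a$ we also count balls that cross the surface. Lift to $\R^d$ with
$B=B(0,R)$, and consider centres $x$ in the shell $R-r<|x|<R+r$. Then
$B(x,r)\subset B(Rx/|x|,2a)$. Apply Lemma~\ref{lem:geometry} to the other lifts
of $B$, the lifts of the balls of $K$, and the lifts of the balls of $\omega$
with radius greater than $b$. For every $\omega$, these obstruct at most a
fraction $1/16$ of the shell. The unobstructed balls meet only one lift of $B$,
so they project injectively to the torus. By \eqref{eq:gnz} and
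\eqref{eq:small}, a given $B(x,r)$ meets a ball of $\omega$ of radius at most
$b$ with probability at most $\frac54v(2b)\leq1/16$. Therefore
\[
	W(r)\geq\tfrac78v(R+r)+\tfrac18v(R-r)\geq v(R)+\tfrac34rs(R)
	\qquad(r\leq a).
\]
Since $\widehat z$ has total mass $p_L$, this proves \eqref{eq:fill}.

\emph{Step 2: the bound improves itself.} Put
\[
	\theta(\mu):=\inf_{b<r<L/2}\frac{-\log q(r)-\mu v(r)}{s(r)},
\]
and suppose that $|\mu|\leq2$ and $\theta(\mu)\geq\tau$. Then
\begin{equation}\label{eq:zhat-upper}
	\widehat z(\dd r)\leq\tfrac54\bigl(\zeta(\dd r)+v(r)w(\dd r)\bigr).
\end{equation}
Indeed, if $r\leq b$ or $\mu\leq0$, then
$\widehat z\leq z\leq\frac54\zeta$. Otherwise use \eqref{eq:sandwich} and
\[
	\e^{\mu v}\psi(q)\leq\e^{\mu v}\psi(\e^{-\mu v-\tau s})
	=(1+\tau s+\mu v)\e^{-\tau s}\leq1+2v\e^{-\tau s}.
\]
By \eqref{eq:moments} and \eqref{eq:zhat-upper}, for small $\eps$,
\begin{equation}\label{eq:zhat-moments}
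	p_L<2,\qquad\int r\,\dd\widehat z\leq Cm,\qquad
	\int_{r>a}r\,\dd\widehat z\leq C\eps m .
\end{equation}
The intensity $q(r)z(\dd r)$ of balls of radius $r$ is at most $w(\dd r)$.
Hence, for $r\leq a$, a union bound gives
\[
	1-q(r)\leq\tfrac1{16}+\int_{r'>b}v(2r')\,w(\dd r')\leq\tfrac18 .
\]
By \eqref{eq:sandwich} and \eqref{eq:small}, $\widehat z\geq\frac12\zeta$ on
$(0,a]$. The bracket in \eqref{eq:fill} is therefore at least
$\frac38m-C\eps m\geq2\tau$, and \eqref{eq:hole} holds at this value of $\mu$.
If also $p_L\geq\mu$, then the case $K=\varnothing$ yields
$\theta(\mu)\geq2\tau$.

\emph{Step 3: continuity.} The function $\theta$ is continuous, because
$|\partial_\mu\log q(r)|\leq L^d$. Also $\theta(-2)\geq2b/d\geq\tau$. By
Step~2, $\theta$ takes no value in $[\tau,2\tau)$ on the interval
$[-2,\min(2,\mu_L)]$. So Step~2 applies on the whole interval. At its right
endpoint we have $\mu\leq p_L<2$, whence $\mu_L<2$. For $\mu<-2$, the bound on
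$\int r\,\dd\widehat z$ follows from $\widehat z\leq\frac54\zeta$.
\end{proof}

\noindent From here on, constants may depend on $\zeta$, but not on $L$, $\mu$,
$h$ or $K$. Put $w_\mu:=\e^{\min(0,\mu+2)v}\,w\leq w$.

\begin{lemma}\label{lem:correlations}
For $\mu\leq\mu_L$ and $K\in\mathcal K$, the $n$-th factorial moment measure of
$\P^K$ is at most $\prod_{i=1}^n\dd x_i\,w_\mu(\dd R_i)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:gnz}. If $\mu<-2$, then already $z\leq w_\mu$. Otherwise, discard
the requirement that the $B_i$ with radius at most $b$ be void, and use
\eqref{eq:small} for them. Apply \eqref{eq:hole} to the other $B_i$ one after
another, adding each to $K$ in turn, and recall that $p_L\geq\mu$.
\end{proof}

\noindent Let $c^K(x)$ be the $\P^K$-probability that the point $x$ is covered.
Note that $c^\varnothing(x)=p_L'$.

\begin{lemma}\label{lem:mixing}
Let $\eps$ be small enough, $\mu\leq\mu_L$ and $K,K'\in\mathcal K$.
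\begin{itemize}
\item[(a)] If $|g|\leq1+v$, then the variance of $\sum_{B(x,r)\in\omega}g(r)$
under $\P^K$ is at most $CL^d$.
\item[(b)] There is an integrable function $G$ on $(-\infty,2]$, depending only
on $d$ and $\zeta$, such that, for all $x$ and all $t\geq0$,
\[
	|c^K(x)-c^{K'}(x)|\leq G(\mu)(1+t)^{-d-1}+\nu .
\]
Here $\nu$ is the $\dd y\,w(\dd r)$-measure of the balls
$B(y,r)\subset B(x,t)$ that meet exactly one of $K$ and $K'$.
\end{itemize}
\end{lemma}

\begin{proof}
Sample $\omega$ and $\omega'$ independently from $\P^K$ and $\P^{K'}$. Call the
connected components of the overlap graph of $\omega\cup\omega'$
\emph{clusters}. Along a self-avoiding path in this graph, the balls belong
alternately to $\omega$ and $\omega'$. By Lemma~\ref{lem:correlations}, the
intensity of such paths with first centre $x_1$ and radii $R_1,\dots,R_n$ is at
most
\[
	2\,\dd x_1\,w_\mu(\dd R_1)\prod_{i=2}^nv(R_{i-1}+R_i)\,w(\dd R_i).
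\]
Let $T$ be the operator on $L^2(w)$ with kernel $v(r+r')$. By
\eqref{eq:moments}, its Hilbert--Schmidt norm is at most $1/2$ if
$\eps=\eps(d)$ is small. This is our last requirement on $\eps$. Moreover,
$|T\varphi(r)|\leq C(1+r)^d\|\varphi\|_{L^2(w)}$, and all moments of $w$ are
finite. So, for fixed $j\geq1$ and all $1\leq i\leq n$,
\[
	T^{i-1}\bigl[(1+\cdot)^j\,T^{n-i}1\bigr](r)\leq C_j2^{-n}(1+r)^{j+d}.
\]
Since $(1+\sum_iR_i)^j\leq n^j\sum_i(1+R_i)^j$, we obtain
\begin{equation}\label{eq:paths}
	\sum_{n\geq1}\int\Bigl(1+\sum_{i=1}^nR_i\Bigr)^j
	\prod_{i=2}^nv(R_{i-1}+R_i)\,w(\dd R_i)\leq C_j(1+R_1)^{j+d}.
\end{equation}

For (a), take $K'=K$. Given $\omega\cup\omega'$, the two ways of dividing a
cluster between $\omega$ and $\omega'$ are equally likely, independently for
different clusters. The variance equals
$\frac12\E(\sum_\omega g-\sum_{\omega'}g)^2$, and terms from different clusters
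cancel. It is thus at most the expected sum of $|g(R_1)g(R_n)|$ over all paths.
Now use \eqref{eq:paths} with $j=2d$.

For (b), note that at most one cluster covers $x$. If it misses $K\cup K'$,
exchange $\omega$ and $\omega'$ on it. This involution preserves the joint law,
so $|c^K(x)-c^{K'}(x)|$ is at most the probability that the cluster meets
$K\cup K'$. The probability that some ball contained in $B(x,t)$ meets
$K\cup K'$ is at most $\nu$. If instead the cluster is not contained in
$B(x,t)$, there is a path with $2\sum_iR_i\geq t$ whose first ball covers $x$.
By \eqref{eq:paths} with $j=d+1$, this has probability at most
$G(\mu)(1+t)^{-d-1}$, where
\[
	G(\mu)=C\int v(r)(1+r)^{2d+1}\,w_\mu(\dd r).
\]
This function is integrable because
$\int_{-\infty}^2v\,\e^{\min(0,\mu+2)v}\dd\mu=1+4v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first-order}]
We first check that $p_L\to p$ pointwise. Clearly $\liminf p_L\geq p$. If
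$\mu>\mu_L$, then $p_L<\mu\leq p$ by Theorem~\ref{thm:transition}. If
$\mu\leq\mu_L$, apply \eqref{eq:shearer} to the balls contained in $(0,L)^d$.
With Proposition~\ref{prop:hole}, this gives
\[
	p\geq\int(1-2r/L)^d\,\widehat z(\dd r)\geq p_L-C/L .
\]

By Lemmas~\ref{lem:correlations} and~\ref{lem:mixing}(a), we have
$0\leq p_L'\leq\frac12$ and $0\leq p_L''\leq C$ on $(-\infty,\mu_L]$. Every
$\mu<\mu_c$ satisfies $p_L(\mu)>\mu$ for large $L$, so
$\liminf\mu_L\geq\mu_c$. If $\mu_L>\mu_c$, then $p_L(\mu_L)=\mu_L$ and the bound
on $p_L'$ give $\mu_L-\mu_c\leq2(p_L(\mu_c)-\mu_c)$, which tends to zero. Hence
$\mu_L\to\mu_c$.

It follows that $p$ has a Lipschitz derivative bounded by $\frac12$ on
$(-\infty,\mu_c)$, and that
\begin{equation}\label{eq:derivative}
	p_L'(\tilde\mu_L)\to p'(\mu-)\qquad\text{whenever }
	\tilde\mu_L\leq\mu_L\text{ and }\tilde\mu_L\to\mu .
\end{equation}
As $\mu\to-\infty$ we have $0<p(\mu)\leq\int z(\dd r)\to0$. Hence $p'(\mu)\to0$
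in this limit, and $\sigma_c>0$. The subdifferential of $p$ is $[\sigma_c,1]$
at $\mu_c$ and a single point elsewhere. The statements about $f$ follow by
Legendre duality.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:droplet}, \ref{thm:canonical}
and~\ref{thm:drop}}\label{subsec:proof-droplet}

We return to the droplet model and to the original unit of length. The
definitions $\tau=m_1/8$ and $w=2\e^{-\tau s}\zeta$ are unchanged, while the
bound on $\mu_L$ becomes $0\leq\mu_L<2m_0$. Unless stated otherwise, $\zeta$ is
dilute and $h=0$. Put $\rho_{k,L}(\mu):=L^{-d}\E N_k$. For fixed $k$, write
$p_L(\mu,t)$ for the pressure with $h=t\ind_{\{r_k\}}$.

\begin{lemma}\label{lem:densities}
There are continuous functions $\rho_k$ on $(-\infty,\mu_c]$ such that
$\rho_{k,L}(\tilde\mu_L)\to\rho_k(\mu)$ for all sequences as in
\eqref{eq:derivative}. They satisfy $\rho_k\leq w(\{r_k\})$ and
$\sum_kk\rho_k(\mu)=p'(\mu-)$.
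\end{lemma}

\begin{proof}
Let $\mu<\mu_c$. The convex functions $t\mapsto p_L(\mu,t)$ converge, locally
uniformly for $|t|<1/10$, to a limit that exceeds $\mu$ near $t=0$. For small
$|t|$ and large $L$, Lemma~\ref{lem:mixing}(a) therefore bounds their second
derivatives uniformly. So $\rho_{k,L}(\mu)=\partial_tp_L(\mu,0)$ converges. The
same lemma bounds $\partial_\mu\rho_{k,L}=L^{-d}\operatorname{Cov}(N_k,V)$
uniformly on $(-\infty,\mu_L]$, which gives the first statement. The second
follows from Lemma~\ref{lem:correlations}, \eqref{eq:derivative} and dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:droplet}]
Choose $\beta_0$ with $\sigma^{\mathrm{id}}(\beta_0)<\infty$, and put
$\zeta_*=\max_k\zeta_k$. Then $\zeta_*\leq\sigma^{\mathrm{id}}\to0$. The ratios
$\zeta_k/\zeta_*$ are non-increasing in $\beta$, and at $\beta=2\beta_0$ we have
$\sum_kk^2\zeta_k\leq\sigma^{\mathrm{id}}(\beta_0)^2$. Hence
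\begin{equation}\label{eq:second-moment}
	\sum_kk^2\zeta_k=O(\zeta_*)\qquad(\beta\to\infty).
\end{equation}
So $m_0$ and $m_{d+1}$ are $O(\zeta_*)$, while $m_1\geq r_1\zeta_*$. Thus
$\zeta$ is dilute for large $\beta$, and Theorem~\ref{thm:first-order} applies.

By \eqref{eq:gnz}, $\rho_{k,L}(\mu_L)=\zeta_k\e^{\mu_Lk}q(r_k)$. Here
$0\leq\mu_L<2m_0$, and $1-q(r_k)\leq2\int v(r_k+r)\zeta(\dd r)$ by
Lemma~\ref{lem:correlations}. Consequently $\rho_k(\mu_c)/\zeta_k\to1$ as
$\beta\to\infty$, for each $k$. Since $\rho_k\leq2\zeta_k$,
\eqref{eq:second-moment} shows that the terms $k>k_0$ contribute
$O(\zeta_*/k_0)$ to both $\sigma_c$ and $\sigma^{\mathrm{id}}$. Therefore
$\sigma_c/\sigma^{\mathrm{id}}\to1$.
\end{proof}

\noindent For the canonical ensemble we need the cost of macroscopic holes up
to surface order. If $K\in\mathcal K$ consists of balls with radii $R_i$, we
write $|\partial K|=\sum_is(R_i)$.

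\begin{lemma}\label{lem:surface}
There are uniformly bounded numbers $\gamma_L(\mu)$, $\mu\leq\mu_L$, with
$\gamma_L(\mu_L)\geq2\tau$ and the following property. For fixed $\delta>0$,
uniformly in $\mu\leq\mu_L$ and in $K\in\mathcal K$ with all radii at least
$\delta L$,
\begin{align*}
	\E^KV&=p_L'(\mu)\,(L^d-|K|)+O(L^{d-1}),\\
	-\log\P(K\text{ void})&=p_L(\mu)|K|+\gamma_L(\mu)|\partial K|+o(L^{d-1}).
\end{align*}
\end{lemma}

\begin{proof}
Put $D^K(\mu)=\int_{\mathbb T_L\setminus K}(c^\varnothing-c^K(x))\,\dd x$. Then
\[
	-\partial_\mu\log\P(K\text{ void})=\E V-\E^KV=p_L'|K|+D^K .
\]
As $\mu\to-\infty$, both $p_L$ and $\log\P(K\text{ void})$ tend to zero. Hence
\[
	-\log\P(K\text{ void})=p_L|K|+I(K),\qquad
	I(K):=\int_{-\infty}^\mu D^K(\mu')\,\dd\mu' .
\]
The number of balls in $K$ is bounded. Lemma~\ref{lem:mixing}(b), with
$K'=\varnothing$ and $t=\dist(x,K)$, shows that $D^K$ and $I(K)$ are
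$O(L^{d-1})$. This proves the first formula. It also shows that the points at
distance more than $S\geq1$ from $K$ contribute $O(L^{d-1}/S)$ to $I(K)$.

Fix $S$. The other points have the form $x=x_i+(R_i+t)e$, where $B(x_i,R_i)$ is
a ball of $K$, $0\leq t\leq S$ and $|e|=1$. By Lemma~\ref{lem:geometry}, outside
a set of directions of measure $O(L^{-1/2})$, the ball $B(x,S)$ meets no other
ball of the lift of $K$. In particular, the representation of $x$ is then
unique. The exceptional directions contribute $o(L^{d-1})$.

For a non-exceptional $x$, let $K'$ be the ball of radius $L/4$ with boundary
point $x_i+R_ie$ and outer normal $e$ there. On $B(x,S)$, the signed distance
functions of $K'$ and $B(x_i,R_i)$ differ by $O(1/L)$. Applying
Lemma~\ref{lem:mixing}(b) with the radii $S$ and $0$, we get
\[
	|c^K(x)-c^{K'}(x)|\leq G(\mu')S^{-d-1}+\min\bigl(G(\mu'),C_{S,\delta}/L\bigr).
\]
By translation invariance, $c^{K'}(x)$ depends only on $t$, $e$, $\mu'$ and $L$.
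Integrate over $t$, $e$ and $\mu'$, using
$(R_i+t)^{d-1}=R_i^{d-1}(1+o(1))$ and dominated convergence. This yields numbers
$\gamma_{L,S}(\mu)$, independent of $K$, with
\[
	I(K)=\gamma_{L,S}(\mu)|\partial K|+L^{d-1}\bigl(O(1/S)+o(1)\bigr).
\]
Define $\gamma_L(\mu)=I(B)/s(L/4)$ for a ball $B$ of radius $L/4$. Compare the
last formula for $K$ and for $B$, and let $L\to\infty$ and then $S\to\infty$.
This proves the second formula. The lower bound on $\gamma_L(\mu_L)$ is
\eqref{eq:hole}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $N/L^d\to\sigma\in(0,1)$.
\begin{itemize}
\item[(a)] If $\mu<\mu_c$ and $p'(\mu)<\sigma$, then
\[
	\liminf L^{-d}\log\P(V=N)\geq
	-\frac{\sigma-p'(\mu)}{1-p'(\mu)}\,\bigl(p(\mu)-\mu\bigr).
\]
\item[(b)] Under the assumptions of Theorem~\ref{thm:drop} and at $\mu=\mu_L$,
there is $M>0$ such that $\P(V=N)\geq\exp(-ML^{d-1})$ for large $L$. If
$u<\kappa2^{-d}$, then, with
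$\Gamma_L:=d\kappa^{1/d}(\gamma_0+\gamma_L(\mu_L))$,
\[
	\P(V=N)\geq\exp\bigl(-(\Gamma_Lu^{1-1/d}+o(1))L^{d-1}\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $u_0:=\lim(\sigma-p_L')/(1-p_L')$ exists and lies in $(0,1)$. In
case (b) it equals $u$. By Vitali's covering theorem there are finitely many
disjoint balls in $\mathbb B_1$ with total volume greater than $u_0$. If
$u_0<\kappa2^{-d}$, we take just one. Dilate this family by $L$, multiply the
radii by a common factor $\lambda\in(0,1]$, and call the union $K$.

Put $\ell=L^{d/2+1/4}$. The quantity $|K|+\E^KV$ is continuous in $\lambda$. By
Lemma~\ref{lem:surface}, for large $L$ it is less than $N$ at a small fixed
$\lambda$ and greater than $N+\ell$ at $\lambda=1$. Choose $\lambda$ in between
so that it equals $N+\ell$. Then $|K|/L^d\to u_0$. By Lemma~\ref{lem:mixing}(a)
and Chebyshev's inequality, with $\P^K$-probability at least $1/2$,
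\[
	|K|-3\ell/2\leq N-V\leq|K|-\ell/2 .
\]

Let $B_1,\dots,B_n$ be the balls of $K$. Given a configuration as above, insert
a droplet of volume $k_i=\lfloor|B_i|\rfloor-1$ into $B_i$ for each $i\geq2$.
Into $B_1$, insert one of volume $k_1=N-V-\sum_{i\geq2}k_i$. For large $L$ we
have $|B_1|-2\ell\leq k_1\leq|B_1|-1$, so each centre can range over a volume
of at least $L^{-C}$. The new configuration has total volume $N$, and deleting
the droplets inside $K$ recovers the old one. Hence
\[
	\P(V=N)\geq\P(K\text{ void})\,\e^{\mu|K|-O(\ell)}\,
	\min\prod_{i=1}^n\zeta_{k_i},
\]
where the minimum is over the possible values of $k_1$. Now apply
Lemma~\ref{lem:surface}. For (a), use $\log\zeta_k=o(k)$ and $\ell=o(L^d)$. For
(b), use $p_L(\mu_L)=\mu_L$, the assumption on $\zeta_k$, and the fact that
$\ell=o(L^{d-1})$ when $d\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
For every $\mu$,
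\begin{equation}\label{eq:ensembles}
	\P(V=N)=Z_L(N)\exp\bigl(\mu N-p_L(\mu)L^d\bigr),
\end{equation}
and the canonical ensemble is $\P(\,\cdot\mid V=N)$. Since the left side is at
most $1$, we get $\limsup L^{-d}\log Z_L(N)\leq-f(\sigma)$. For the matching
lower bound, let $\mu\uparrow\mu_\sigma$ in Lemma~\ref{lem:lower}(a). The right
side there tends to zero, because either $p'(\mu)\to\sigma$ or
$p(\mu)-\mu\to0$.

Now take $\mu=\min(\mu_\sigma,\mu_L)$. Then \eqref{eq:ensembles} gives
$\P(V=N)=\e^{-o(L^d)}$. Fix $k$ and put
\[
	Y:=N_k-y_L(L^d-V),\qquad y_L:=\rho_{k,L}(\mu)/(1-p_L'(\mu)).
\]
The numbers $y_L$ are bounded and $\E Y=0$. By Jensen's inequality,
\[
	0\leq L^{-d}\log\E\e^{tY}=p_L(\mu+ty_L,t)-p_L(\mu)-ty_L .
\]
Since $p_L(\mu)\geq\mu$, it follows that $p_L(\mu+ty_L,t)\geq\mu+ty_L$. Thus
Lemma~\ref{lem:mixing}(a) applies to the measure tilted by $\e^{tY}$ for all
$|t|\leq1/10$, even at the transition point. So
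$\log\E\e^{tY}\leq Ct^2L^d$ for these $t$. For every $\eta>0$, the probability
$\P(|Y|\geq\eta L^d)$ is therefore exponentially small in $L^d$. Hence
$Y/L^d\to0$ in canonical probability. By Lemma~\ref{lem:densities}, this means
\[
	\frac{N_k}{L^d}\to\frac{1-\sigma}{1-p'(\mu_\sigma-)}\,\rho_k(\mu_\sigma)
	=(1-u)\rho_k(\mu_\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
Take $\mu=\mu_L$ and $M$ as in Lemma~\ref{lem:lower}(b). Given $\eta>0$, put
$A=2(M+1)/\eta$ and $\delta=d\tau/(2A)$. Then $Av(r)/L\leq\tau s(r)/2$ for
$r\leq\delta L$. Choose $k_0$ such that
\[
	\int_{v>k_0}v\,\e^{\tau s/2}\,\dd w\leq\eta/2 .
\]
Let $V_{\mathrm{mid}}$ be the total volume of the balls with volume greater
than $k_0$ and radius less than $\delta L$. Expanding a product over these balls
and using Lemma~\ref{lem:correlations}, we get
\[
	\log\E\e^{AV_{\mathrm{mid}}/L}\leq
	L^d\int_{v>k_0,\,r<\delta L}(\e^{Av/L}-1)\,\dd w\leq\tfrac12A\eta L^{d-1}.
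\]
Hence $\P(V_{\mathrm{mid}}\geq\eta L^d)\leq\exp(-(M+1)L^{d-1})$, which is
negligible compared with $\P(V=N)$. By Theorem~\ref{thm:canonical}, the volume
fraction of the balls with $k\leq k_0$ converges in canonical probability to a
number in $[\sigma-u-\eta/2,\sigma-u]$. This proves (a).

For (b), fix $u'\in(0,u)$. Consider the event that the balls of radius at least
$\delta L$ have total volume at least $(u-2\eta)L^d$, while each has volume at
most $u'L^d$. Their union $K$ then satisfies
\[
	|\partial K|\geq d\kappa^{1/d}(u-2\eta)(u')^{-1/d}L^{d-1}.
\]
The number of these balls is bounded, so summing over their volumes and
integrating over their centres gives a factor at most $L^C$. By \eqref{eq:gnz},
Lemma~\ref{lem:surface} and $p_L(\mu_L)=\mu_L$, the event has probability at
most
\[
	\exp\bigl(-(\Gamma_L(u-2\eta)(u')^{-1/d}+o(1))L^{d-1}\bigr).
\]
For small $\eta$ we have $(u-2\eta)(u')^{-1/d}>u^{1-1/d}$. Since $\Gamma_L$ is
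bounded away from zero, Lemma~\ref{lem:lower}(b) shows that the canonical
probability of the event tends to zero. Together with (a), this implies that,
with probability tending to one, the largest ball has volume between $u'L^d$
and $(u+2\eta)L^d$, and every other ball has volume at most
$\max(u+2\eta-u',v(\delta))L^d$. Let $\eta\downarrow0$, so that
$\delta\downarrow0$, and then $u'\uparrow u$.
\end{proof}

\end{document}
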